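\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\Or}{\mathrm O}
\newcommand{\U}{\mathrm U}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\cR}{\mathcal R}\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
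\newtheorem*{thmI}{Theorem}
\numberwithin{equation}{section}

\title[Arthur packets containing scalar highest weight modules]
{On the Arthur packets of $\Sp(2n,\R)$ containing a scalar highest weight
module: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\oe glin and Renard determined the Arthur packets of $\Sp(2n,\R)$ that contain a
given unitary module of scalar highest weight, and proved that it occurs there
with multiplicity one. We give a short proof of their theorem. A translation
argument and an endoscopic identity show that the highest weight members of a
packet make up a single cohomologically induced module. The theorem is then a
count of degrees in Blattner's formula.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme de M\oe glin et Renard sur
les paquets d'Arthur de $\Sp(2n,\R)$ qui contiennent un module unitaire de plus
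haut poids scalaire, multiplicit\'e un comprise.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Sp(2n,\R)$ with $n\ge1$, and let $K\simeq\U(n)$ be a maximal compact
subgroup. For an integer $0\le m\le n$, write $\pi_n(m)$ for the unitary module of
$G$ with scalar highest weight $(-m,\dots,-m)$. To apply Arthur's multiplicity
formula to Siegel modular forms of weight $m$ and genus $n$, as in \cite{CT}, one
has to know which Arthur packets contain $\pi_n(m)$. M\oe glin and Renard settled
this in \cite{MR21}. The purpose of this paper is to give a short proof of their
result.

To a parameter $\psi:W_\R\times\SL_2(\C)\to\SO(2n+1,\C)$, Arthur \cite{Art}
attaches a unitary representation $\pi^A(\psi)$ of $G\times A(\psi)$ of finite
length, where $A(\psi)$ is the component group of the centralizer of $\psi$. The
packet $\Pi(\psi)$ is the set of irreducible representations of $G$ occurring in
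$\pi^A(\psi)$, and their multiplicities in the packet are their multiplicities in
$\pi^A(\psi)$. We regard $\psi$ as a representation of dimension $2n+1$. Let
$R[a]$ be the irreducible $a$-dimensional representation of $\SL_2(\C)$, and let
$\delta_t$ be the parameter of the discrete series of $\GL_2(\R)$ with
infinitesimal character $(t/2,-t/2)$. A parameter with integral infinitesimal
character has the form
\begin{equation}\label{dec}
\psi=\psi_u\oplus\bigoplus_{j=1}^s\delta_{t_j}\boxtimes R[a_j],\qquad
\psi_u=\bigoplus_i\eta_i\boxtimes R[a'_i],
\end{equation}
with $\eta_i\in\{1,\sgn\}$, $a_i'$ odd, $t_j+a_j$ odd and $t_1\ge\dots\ge t_s>0$.
Put $a(\psi_u)=\max a_i'$, and let $\Sigma_j$ be the segment of integers
$\bigl[\frac{t_j-a_j+1}2,\frac{t_j+a_j-1}2\bigr]$.

\begin{thmI}[{\cite[Th\'eor\`eme 7.1]{MR21}}]
Let $0\le m\le n$, and let $\psi$ have the infinitesimal character of $\pi_n(m)$.
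Write it as in \eqref{dec} and put $2\ell=2n+1-a(\psi_u)$. Then
$\pi_n(m)\in\Pi(\psi)$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\dim\psi_u=1$, $2m>n+1$, and the segments $\Sigma_j$ are pairwise
disjoint.
\item[(ii)] $\psi=(\sgn^\ell\boxtimes R[a(\psi_u)])\oplus\psi'$, where $\psi'$ is
a parameter for the compact group $\Or(0,2\ell)$ whose packet contains a
finite-dimensional representation with image $\pi_n(m)$ under the Howe
correspondence.
\end{enumerate}
In both cases $\pi_n(m)$ has multiplicity one in the packet.
\end{thmI}

As in \cite{MR21}, a packet of $\Or(0,2\ell)$ consists of the irreducible
representations whose restriction to $\SO(0,2\ell)$ has its constituents in the
packet of $\psi'$ or of its outer conjugate.

The proof in \cite{MR21} removes the blocks $\delta_{t_j}\boxtimes R[a_j]$ one at
a time and splits into many cases. It uses Trapa's identities in the mediocre
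range, associated varieties, an irreducibility criterion of Bernstein and Vogan,
the Langlands parameter of $\pi_n(m)$, and several global arguments, including one
based on the Siegel--Weil formula. None of these is needed here. We show instead
that the highest weight part of $\pi^A(\psi)$ is either zero or one explicit
module, induced from $\U(\ell)\times\Sp(2n-2\ell,\R)$ (Theorem~\ref{hol}). This
holds for all highest weights, scalar or not. The Howe correspondence serves only
to put the answer in the form (ii).

From the theory of Arthur packets we use only the general results that are also
the starting point of \cite{MR21}: the endoscopic identities, the regular case,
the construction of packets from unipotent ones, and the fact that unipotent
packets are multiplicity free and weakly unipotent. They are stated in
Section~\ref{secA}. We use no description of the members of a unipotent packet,
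and no result proved in \cite{MR21}. Our own arguments are local.

Sections \ref{secG} to \ref{secA} set up notation and state Theorem~\ref{hol}.
Section~\ref{secR} shows, by translation, that only one of the induced modules
making up a packet can contain highest weight modules. Section~\ref{secU} treats
unipotent parameters: in a suitable endoscopic identity, only the discrete series
term can contain such a module. Theorem~\ref{hol} follows in Section~\ref{secH},
and the theorem above in Section~\ref{secM}. Section~\ref{secS} obtains in a few
lines the companion result of \cite{MR21} on the modules $\sigma_{n,m}$. The
characters of $A(\psi)$ computed in \cite{MR21} are not part of these statements,
and we do not consider them.

Several ideas below come from earlier work. Blattner's formula, and the vanishing
caused by overlapping segments, already appear in \cite[\S\S10, 12]{MR21}. The
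norm estimate in Section~\ref{secR} is Vogan's \cite{Vog84}, and it was applied to
Arthur packets in \cite{MR18}, as was the compatibility of transfer with
translation. Lemma~\ref{cas} is the Casimir argument of Parthasarathy \cite{Par}.
Adams \cite{Ada} realized unitary highest weight modules inside the induced modules
that we call $I(\lambda,b)$. For $\U(p,q)$, Horinaga \cite{Hor} proved an analogue
of Proposition~\ref{red} by means of tableaux. Deng, Huang, Sun and Xu \cite{DHSX}
have recently described all unipotent packets of $G$ as theta lifts, by a global
method. Proposition~\ref{unip} agrees with their description and does not use it.

\section{Generalities and notation}\label{secG}

\subsection{The symplectic group}
Write $\fg=\fk\oplus\fp^+\oplus\fp^-$. We take coordinates on the compact Cartan
subalgebra opposite to those of \cite{MR21}, so that $\pi_n(m)$ becomes a module
of \emph{lowest} weight $(m,\dots,m)$. The weights of $\fp^+$ are the $e_i+e_j$
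with $i\le j$. For $\mu=(\mu_1\ge\dots\ge\mu_n)\in\Z^n$, let $E_\mu$ be the
$K$-type of highest weight $\mu$, and put $|\mu|=\sum\mu_i$. Representations are
$(\fg,K)$-modules of finite length. For a virtual representation $X$, we write
$[X:\pi]$ and $[X:E_\mu]$ for multiplicities.

\subsection{Parabolic pairs and cohomological induction}
Let $c=((p_1,q_1),\dots,(p_s,q_s))$, with $a_j=p_j+q_j\ge1$ and
$n_0=n-\sum a_j\ge0$. With exponents denoting repetition, the element
\[
h=\bigl(s^{p_1},(s-1)^{p_2},\dots,1^{p_s},0^{n_0},(-1)^{q_s},\dots,(-s)^{q_1}\bigr)
\]
defines a $\theta$-stable parabolic subalgebra $\fq=\fl\oplus\fu$, whose Levi
subgroup is $L=\prod_j\U(p_j,q_j)\times\Sp(2n_0,\R)$. We write $c=c^+$ when all
the $q_j$ vanish. Let $\cR^i$ be the Vogan--Zuckerman functors, normalized as in
\cite{KnV}, and put $S=\dim(\fu\cap\fk)$.

Let $t\in\Z^s$, with all $t_j+a_j$ odd. Let $\xi_t$ be the character of
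$\prod\U(p_j,q_j)$ whose differential is $y_j$ on the $p_j$ coordinates and $-y_j$
on the $q_j$ coordinates of the $j$-th block, where
$y_j=\frac{t_j+a_j-1}2-n+\sum_{i<j}a_i$. For a virtual representation $Z$ of
$\Sp(2n_0,\R)$, put
\[
R_c(t,Z)=\sum_i(-1)^{S-i}\,\cR^i(\xi_t\boxtimes Z).
\]
Its infinitesimal character is that of $Z$ with the segments $\Sigma_j$ adjoined.
An irreducible $Z$ with real infinitesimal character is \emph{weakly unipotent}
if, for $F$ finite-dimensional, no constituent of $Z\otimes F$ has an
infinitesimal character of smaller norm. The trivial representation $\one$ is an
example. Besides induction in stages, we use the following standard facts.

\smallskip\noindent
(C1) \emph{Blattner's formula} \cite[Theorem 5.64]{KnV}. For an irreducible
representation $Y$ of $L$, the multiplicity of a $K$-type $E$ in
$\sum_i(-1)^{S-i}\cR^i(Y)$ is
\[
\sum_r(-1)^r\dim\Hom_{L\cap K}\bigl(E,\ \ext^r(\fu\cap\fk)\otimes
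S(\fu\cap\fp)\otimes Y\otimes\C_{2\rho(\fu\cap\fp)}\bigr).
\]

\noindent
(C2) \emph{The weakly fair range} \cite{Vog84}, \cite[Ch.~XII]{KnV}. Suppose that
$t_1\ge\dots\ge t_s\ge0$ and that $Z$ is unitary and weakly unipotent. Then
$\cR^i(\xi_t\boxtimes Z)=0$ for $i\ne S$, and $R_c(t,Z)$ is unitary or zero.

\smallskip\noindent
(C3) \emph{The good range} \cite[Theorems 5.80, 8.2, 9.1]{KnV}. Let $Z$ be
irreducible and unitary, with real infinitesimal character. For large $N$, the
module $X_N=\cR^S((\xi_t\boxtimes Z)\otimes\C_{Nh})$ is irreducible and unitary.
If $\nu$ is the highest weight of an $(L\cap K)$-type of $\xi_t\boxtimes Z$, then
$X_N$ contains the $K$-type of highest weight $\nu+Nh+2\rho(\fu\cap\fp)$ as soon
as this weight is dominant.

\smallskip\noindent
(C4) \emph{Tensor products} \cite[\S7.2]{Vog81}. Let $F$ be a finite-dimensional
representation of $G$. A composition series of $F$ under $\fq$, with quotients
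$F'$, gives long exact sequences that compute $F\otimes\cR^*(Y)$ from the
$\cR^*(Y\otimes F')$. In particular $\sum(-1)^i\cR^i$ takes coherent families to
coherent families.

\subsection{The modules $I(\lambda,b)$}
Let $n=\ell+b$ and $\lambda\in\Z^\ell$. Take $L=\U(1)^\ell\times\Sp(2b,\R)$ and put
\[
I(\lambda,b)=R_{c^+}(2\lambda,\one).
\]
Inducing in stages through compact unitary groups, the Borel--Weil--Bott theorem
gives three properties. First,
\begin{equation}\label{stages}
R_{c^+}\bigl(t,I(\lambda,b)\bigr)=I\bigl((\Sigma_1,\dots,\Sigma_s,\lambda),b\bigr),
\end{equation}
each segment being listed in decreasing order. Second, $I(\lambda,b)$ is an
alternating function of $\lambda$; so it vanishes if $\lambda$ has a repeated
entry. Third, if $\lambda$ is strictly decreasing, $I(\lambda,b)$ is induced from
the representation of $\U(\ell)\times\Sp(2b,\R)$ that is trivial on the second
factor and has highest weight $(\lambda_i+i-n-1)_i$ on the first.

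In this last case put $\lambda^+=(\lambda_i+i)_i$, and let $W$ and $V$ be the
standard representations of $\U(\ell)$ and $\U(b)$. We have
$\fu\cap\fk=W\otimes V^*$, $\fu\cap\fp=S^2W\oplus(W\otimes V)$ and
$2\rho(\fu\cap\fp)=((n+1)^\ell,\ell^{\,b})$. Thus (C1) says that $[I(\lambda,b):E]$
equals
\begin{equation}\label{bl}
\sum_{r,x,y\ge0}(-1)^r\dim\Hom_{\U(\ell)\times\U(b)}\Bigl(E,\
\bigl(E_{\lambda^+}\boxtimes{\det}^\ell\bigr)\otimes\ext^r(W\otimes V^*)\otimes
S^x(S^2W)\otimes S^y(W\otimes V)\Bigr).
\end{equation}

\section{Unitary highest weight modules}\label{secW}

Let $L(\mu)$ be the irreducible module that contains a copy of $E_\mu$ killed by
$\fp^-$. We call these modules \emph{holomorphic}. Thus $\pi_n(m)=L(m,\dots,m)$.
The module $L(\mu)$ is the unique irreducible quotient of
$U(\fg)\otimes_{U(\fk+\fp^-)}E_\mu\simeq S(\fp^+)\otimes E_\mu$. It contains
$E_\mu$ once, and its infinitesimal character is $(\mu_1-1,\dots,\mu_n-n)$. If it
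is unitary, the $\mathfrak{sl}_2$ of the root $2e_n$ shows that $\mu_n\ge0$, so
that all its weights have nonnegative entries.

An irreducible module is holomorphic if and only if $|\nu|$ is bounded below on
its $K$-types $E_\nu$. By \eqref{bl}, whenever $I(\lambda,b)$ is a true
representation, all its constituents are therefore holomorphic. The
\emph{holomorphic part} of a unitary representation is the sum of its holomorphic
submodules.

\begin{lem}\label{cas}
Let $X$ and $L(\mu)$ be unitary, with the same infinitesimal character. Then
$[X:L(\mu)]=[X:E_\mu]$.
\end{lem}

\begin{proof}
The Casimir element can be written $\Omega_0+\kappa\sum Y_\alpha Y_\alpha^*$. Here
$\Omega_0$ is central in $U(\fk)$, $\kappa\neq0$, the $Y_\alpha$ form an
orthonormal basis of $\fp^+$, and $Y_\alpha^*\in\fp^-$ is the adjoint of
$Y_\alpha$. Evaluating on $E_\mu\subset L(\mu)$ shows that the Casimir eigenvalue
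of $X$ is the value of $\Omega_0$ on $E_\mu$. So $\sum\|Y_\alpha^*v\|^2=0$ for
every $v\in X$ of type $E_\mu$. Since $X$ is semisimple, each copy of $E_\mu$ in
$X$ generates a copy of $L(\mu)$.
\end{proof}

We also recall the Howe correspondence for $(\Or(0,2\ell),G)$, due to Kashiwara
and Vergne \cite{KaV}. The irreducible representations of $\Or(0,2\ell)$ are
indexed by the Young diagrams $\nu$ whose first two columns have total length at
most $2\ell$. The image of $\nu$ is the unitary module $L(\nu+(\ell,\dots,\ell))$
if $\nu$ has at most $n$ rows, and is zero otherwise. So $\pi_n(m)$ can only come
from the diagram $((m-\ell)^n)$. For $m\le n$ there are exactly two possibilities:
\begin{equation}\label{howe}
\ell=m\ \text{ and the trivial representation;}\qquad
\ell=m-1,\ n\le2\ell\ \text{ and }\ \ext^n\C^{2\ell}.
\end{equation}
The infinitesimal characters of these two representations are $[0,m-1]$ and
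$[0,m-1]\setminus\{n-m+1\}$.

\section{Arthur parameters and packets}\label{secA}

\subsection{General results}
Let $\SO_{2j}^\eta$ be the quasi-split real special orthogonal group of rank $j$
and discriminant $\eta$. It has discrete series exactly when $\eta=\sgn^j$. We then
write $D_\lambda$ for the sum of its discrete series with infinitesimal character
$\lambda=(\lambda_1>\dots>\lambda_{j-1}>|\lambda_j|)$.

The stable virtual representations of a quasi-split group are spanned by those
parabolically induced from stable sums of essentially discrete series
\cite{She79}, \cite[Ch.~18]{ABV}. Endoscopic transfer commutes with parabolic
induction \cite{She82}. It is compatible with infinitesimal characters and with
tensor products by finite-dimensional representations \cite[\S3]{MR18}. The
transfer to $G$ from $\Sp(2b,\R)\times\SO_{2j}^\eta$ is unchanged by the outer
automorphism of the second factor, so we may always suppose $\lambda_j\ge0$.

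\smallskip\noindent
(A1) \cite[Theorem 2.2.1]{Art}. Let $\psi=(\eta\boxtimes R[2b+1])\oplus\psi'$,
where only odd-dimensional representations of $\SL_2(\C)$ occur. Let
$z\in A(\psi)$ be the class of the element equal to $1$ on the first summand and
to $-1$ on $\psi'$. Then
\[
\sum_\pi\operatorname{tr}\rho_\pi(z)\,\pi=\Trans\bigl(\one\boxtimes X(\psi')\bigr),
\qquad\text{where }\ \pi^A(\psi)=\bigoplus_\pi\pi\boxtimes\rho_\pi .
\]
The transfer is from $\Sp(2b,\R)\times\SO^\eta_{2(n-b)}$, and $X(\psi')$ is the
stable virtual representation attached to $\psi'$. Also, if $n$ is odd and $\psi$
is the sum of $1\boxtimes R[1]$ and two copies of $\eta\boxtimes R[n]$, then
$\pi^A(\psi)$ is induced from the character $\eta\circ\det$ of the Siegel Levi
subgroup.

\smallskip\noindent
(A2) \cite{AJ}, \cite{AMR}. For regular integral infinitesimal character, the
packets are those of Adams and Johnson. We need three instances. The parameter
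$1\boxtimes R[2n+1]$ gives the trivial representation. If $\SO_{2k}^\eta$ has
discrete series, a parameter $(\eta'\boxtimes R[2k-1])\oplus(\eta''\boxtimes R[1])$
of this group gives a one-dimensional representation. An orthogonal parameter of
dimension $2\ell$ and determinant $\sgn^\ell$, with regular integral infinitesimal
character, gives on $\SO(0,2\ell)$ the irreducible representation with that
infinitesimal character.

\smallskip\noindent
(A3) \cite{MR20}, \cite{MR18}. For $\psi$ as in \eqref{dec}, put $a=\sum a_j$ and
$\psi_u'=\sgn^a\otimes\psi_u$. As a representation of $G$,
\[
\pi^A(\psi)=\bigoplus_cR_c\bigl(t,\pi^A(\psi'_u)\bigr),
\]
the sum being over all $c$ with $p_j+q_j=a_j$.

\smallskip\noindent
(A4) If $\psi=\psi_u$, the members of $\Pi(\psi)$ have multiplicity one
\cite{Moe} and are weakly unipotent \cite[\S4.4]{MR18}.

\subsection{The holomorphic part of a packet}
Suppose that $\psi$ has the infinitesimal character of some $L(\mu)$. The integers
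$\mu_i-i$ are distinct. So among the $2n+1$ numbers $0,\pm(\mu_i-i)$, the value
$0$ occurs at most three times and the value $1$ at most twice. The number of
summands of $\psi_u$ is odd. Each of them contributes a $0$, and also a $1$ unless
it has dimension one. Hence, with $a(\psi_u)=2b+1$, either $\psi_u$ is irreducible
and we put $k=0$, or
\begin{equation}\label{three}
\psi_u=(\eta_1\boxtimes R[2b+1])\oplus(\eta_2\boxtimes R[2k-1])\oplus
(\eta_3\boxtimes R[1]),\qquad 1\le k\le b+1 .
\end{equation}
Put $\ell=n-b=a+k$, as in the introduction, and
\[
\lambda(\psi)=(\Sigma_1,\dots,\Sigma_s,k-1,\dots,1,0)\in\Z^\ell .
\]

\begin{thm}\label{hol}
Let $\psi$ be as above. If $\psi$ contains $\sgn^\ell\boxtimes R[2b+1]$, the
holomorphic part of $\pi^A(\psi)$ is $I(\lambda(\psi),b)$. Otherwise it is zero.
\end{thm}

The proof occupies the next three sections.

\section{A reduction result}\label{secR}

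\begin{prop}\label{red}
Let $t_1\ge\dots\ge t_s\ge0$, and let $Z$ be irreducible, unitary and weakly
unipotent. If $R_c(t,Z)$ contains a holomorphic module $\pi$, then $c=c^+$ and $Z$
is holomorphic.
\end{prop}

\begin{proof}
Put $Y=\xi_t\boxtimes Z$. Take $N$ large, let $X_N$ be as in (C3), and let $F$ be
the irreducible representation of $G$ with extremal weight $-Nh$. We first check
that $R_c(t,Z)=\cR^S(Y)$ is a direct summand of $F\otimes X_N$.

Let $\gamma$ be the component of the infinitesimal character of $\cR^S(Y)$ along
the centre of $\fl$. Its coordinates on the $j$-th block are $\pm t_j/2$, so
$\langle\gamma,\alpha\rangle\ge0$ for the roots $\alpha$ of $\fu$. One of the
quotients $F'$ in (C4) is $\C_{-Nh}$, and it contributes $\cR^*(Y)$ to
$F\otimes X_N$. For any other $F'$, the centre of $\fl$ acts on
$\C_{Nh}\otimes F'$ through the restriction $\beta\neq0$ of a sum of roots of
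$\fu$. Hence $\|\gamma+\beta\|>\|\gamma\|$. Along $[\fl,\fl]$, tensoring with $F'$
cannot decrease the norm of the infinitesimal character, since $Z$ and the trivial
representation are weakly unipotent. So all these other contributions have
infinitesimal characters of larger norm, and $\cR^S(Y)$ is the component of
$F\otimes X_N$ with its own infinitesimal character.

By (C2), $R_c(t,Z)$ is semisimple, so $\pi$ embeds in $F\otimes X_N$. This gives a
nonzero map $F^*\otimes\pi\to X_N$, which is onto because $X_N$ is irreducible.
Therefore $|\nu|$ is bounded below on the $K$-types of $X_N$. So $X_N$ is
holomorphic and unitary, and its weights have nonnegative entries.

Let $\tau$ be the highest weight of a $\U(n_0)$-type of $Z$, and let $\nu$ be the
corresponding highest weight in $Y$. For large $N$, the weight
$\nu+Nh+2\rho(\fu\cap\fp)$ is dominant, so it occurs in $X_N$ by (C3) and its
entries are nonnegative. Thus $h$ has no negative entry, which means that
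$c=c^+$. The last $n_0$ entries are then the $\tau_i+\sum a_j$. So $|\tau|$ is
bounded below independently of $\tau$, and $Z$ is holomorphic.
\end{proof}

\section{Unipotent parameters}\label{secU}

In the two lemmas below, $n=b+j$, $\lambda=(\lambda_1>\dots>\lambda_j\ge0)$ is
integral, and $c$ runs over $\{(1,0),(0,1)\}^j$. By (C2), each
$R_c(2\lambda,\one)$ is a true representation.

\begin{lem}\label{trans}
For the transfer from $\Sp(2b,\R)\times\SO_{2j}^{\eta}$, with $\eta=\sgn^j$, there
are signs $\varepsilon_c$ such that
\[
\Trans(\one\boxtimes D_\lambda)=\sum_c\varepsilon_c\,R_c(2\lambda,\one).
\]
\end{lem}

\begin{proof}
Fix $\lambda^0$ with $\lambda^0_1\gg\dots\gg\lambda^0_j\gg b$. By (A3) and (C3),
the parameter
$(\eta\boxtimes R[2b+1])\oplus\bigoplus_i\delta_{2\lambda_i^0}\boxtimes R[1]$ gives
the direct sum of the irreducible modules $R_c(2\lambda^0,\one)$. So (A1) is the
desired identity for $\lambda^0$, and this defines the $\varepsilon_c$.

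Extend $\one$ to a coherent family $\Theta(\nu)$, $\nu\in\Z^b$, and
$D_{\lambda^0}$ to a coherent family $D_\lambda$, $\lambda\in\Z^j$. These families
are stable, and $D_\lambda$ keeps its meaning when
$\lambda_1>\dots>\lambda_{j-1}>|\lambda_j|$. Both
$\Trans(\Theta(\nu)\boxtimes D_\lambda)$ and
$\sum_c\varepsilon_cR_c(2\lambda,\Theta(\nu))$ are coherent families for $G$,
indexed by $\Z^n$: the first because transfer is compatible with tensor products,
the second by (C4). They agree at one regular point, hence everywhere
\cite[\S7.2]{Vog81}.
\end{proof}

\begin{lem}\label{small}
If $j<b$, every $K$-type $E_\mu$ of $R_c(2\lambda,\one)$ satisfies $\mu_n\le j$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the numbers of entries $(1,0)$ and $(0,1)$ in $c$. Restrict (C1)
to $\U(b)\subset\Sp(2b,\R)$. Up to trivial summands,
$\fu\cap\fp=V^{\oplus p}\oplus V^{*\oplus q}$ and
$\fu\cap\fk=V^{*\oplus p}\oplus V^{\oplus q}$, and
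$\C_{2\rho(\fu\cap\fp)}={\det}^{p-q}$. So $E_\mu$ shares a $\U(b)$-type with
\[
S(V^{\oplus p})\otimes M,\qquad
M=\ext(V^{*\oplus p}\oplus V^{\oplus q})\otimes S(V^{*\oplus q})\otimes{\det}^{p-q}.
\]
The highest weight of this type is a highest weight in $S(V^{\oplus p})$ plus a
weight of $M$. The former has last entry $0$, because $p<b$. The latter has all
entries at most $q+(p-q)=p$. All weights of $E_\mu$ have entries at least $\mu_n$,
so $\mu_n\le p\le j$.
\end{proof}

\begin{prop}\label{unip}
Let $\psi=\psi_u$ be as in \eqref{three}, so that $n=b+k$. The holomorphic part of
$\pi^A(\psi)$ is $I((k-1,\dots,0),b)$ if $\psi$ contains
$\sgn^k\boxtimes R[2b+1]$, and is zero otherwise.
\end{prop}

\begin{proof}
If $\psi$ contains $\sgn^k\boxtimes R[2b+1]$, number the summands so that
$\eta_1=\sgn^k$. Let $\pi=L(\mu)$ be unitary, with the infinitesimal character of
$\psi$. All the $\mu_i-i$ lie in $[-b,b]$, so $\mu_n\ge k$.

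Suppose first that $b=k-1$ and $\eta_1\ne\sgn^k$. Then $\eta_1=\eta_2=\sgn^{k+1}$,
and by (A1) every $K$-type of $\pi^A(\psi)$ contains the character ${\det}^{k+1}$
of $\Or(n)$. The $n=2b+1$ distinct integers $\mu_i-i$ fill $[-b,b]$, so
$E_\mu={\det}^k$. Hence $\pi$ does not occur.

From now on, $b\ge k$ or $\eta_1=\sgn^k$. Let $X$ be the stable virtual
representation of $\SO_{2k}^{\eta_1}$ attached to the last two summands of $\psi$.
Its infinitesimal character is $(k-1,\dots,0)$. By (A1) and the multiplicity one
statement in (A4),
\begin{equation}\label{abs}
[\pi^A(\psi):\pi]=\bigl|\,[\Trans(\one\boxtimes X):\pi]\,\bigr| .
\end{equation}
Write $X$ as a linear combination of terms $\Ind(\tau\boxtimes D_\lambda)$. Here
$\tau$ is a representation of a product of general linear groups, and $D_\lambda$
lives on $\SO_{2j}^{\eta_1}$, with $j\le k$ and $\sgn^j=\eta_1$.

Consider a term with $j<k$. Then $j<b$. This is clear if $b\ge k$, and otherwise
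$j\equiv k\pmod2$, so that $j\le k-2=b-1$. By Lemma~\ref{trans}, the corresponding
transfer is a signed sum of representations parabolically induced from modules
$R_c(2\lambda,\one)$ of $\Sp(2b+2j,\R)$, tensored with a representation of the
linear factors. By Lemma~\ref{small}, every $\U(b+j)$-type of $R_c(2\lambda,\one)$
has last entry less than $k$. But all weights of $E_\mu$ have entries at least
$k$. By Frobenius reciprocity, $E_\mu$ occurs in none of these induced
representations. So the terms with $j<k$ contribute nothing to \eqref{abs}.

If $\eta_1\ne\sgn^k$ there is no other term, and $\pi$ does not occur. If
$\eta_1=\sgn^k$, the remaining term is $D_\lambda$ with $\lambda=(k-1,\dots,0)$.
Its coefficient is $\pm1$. Indeed $X$ is one-dimensional by (A2), so on the regular
elements of the compact Cartan subgroup its character is $1$, while that of
$D_\lambda$ is $\pm1$ and those of properly induced representations vanish. By
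Lemma~\ref{trans} and Proposition~\ref{red}, the right side of \eqref{abs} is then
$[R_{c^+}(2\lambda,\one):\pi]=[I(\lambda,b):\pi]$. This proves the proposition,
since all constituents of $I(\lambda,b)$ are holomorphic.
\end{proof}

\section{Proof of Theorem \ref{hol}}\label{secH}

Let $Z$ be the holomorphic part of $\pi^A(\psi'_u)$. Since $\ell=a+k$, the
parameter $\psi$ contains $\sgn^\ell\boxtimes R[2b+1]$ if and only if $\psi_u'$
contains $\sgn^k\boxtimes R[2b+1]$. If so, $Z=I((k-1,\dots,0),b)$, and otherwise
$Z=0$. This is Proposition~\ref{unip} when $k\ge1$. When $k=0$ it follows from
(A2), because $\psi'_u=1\boxtimes R[2b+1]$.

By (A3), (A4) and Proposition~\ref{red}, the holomorphic part of $\pi^A(\psi)$ is
that of $R_{c^+}(t,Z)$. By \eqref{stages} this representation is
$I(\lambda(\psi),b)$ in the first case, and then all its constituents are
holomorphic. In the second case it is zero.\qed

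\section{Proof of the main theorem}\label{secM}

Let $\Lambda$ be the multiset of entries of $\lambda(\psi)$, and let $|\Lambda|$ be
the multiset of their absolute values. With $+$ denoting the union of multisets,
the hypothesis on the infinitesimal character reads
\begin{equation}\label{inf}
|\Lambda|+[1,b]=[0,m-1]+[1,n-m].
\end{equation}

\subsection{Condition (ii)}
As in \cite[Lemme 7.4]{MR21}, we first make (ii) explicit. It is equivalent to
\begin{enumerate}
\item[(ii$'$)] $\psi$ contains $\sgn^\ell\boxtimes R[2b+1]$, and $\ell=m$ or
$\ell=m-1$.
\end{enumerate}
By \eqref{howe}, (ii) implies (ii$'$). Conversely, assume (ii$'$). The complement
$\psi'$ of $\sgn^\ell\boxtimes R[2b+1]$ has determinant $\sgn^\ell$ and
infinitesimal character $|\Lambda|$. If $\ell=m$, then \eqref{inf} gives
$|\Lambda|=[0,m-1]$. If $\ell=m-1$, it gives $n-m+1\le m-1$, that is $n\le2\ell$,
and $|\Lambda|=[0,m-1]\setminus\{n-m+1\}$. By (A2), the packet of $\psi'$ contains
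the representation listed in \eqref{howe}. So (ii) holds.

\subsection{The multiplicity}
By Theorem~\ref{hol}, $\pi_n(m)$ does not occur unless $\psi$ contains
$\sgn^\ell\boxtimes R[2b+1]$. Assume that it does. This is automatic when $\psi_u$
is irreducible, since $\det\psi=1$, so it is implied by either of (i) and (ii$'$).

If $\Lambda$ has a repeated entry, $\pi_n(m)$ does not occur. Otherwise let
$\lambda$ be $\Lambda$ in decreasing order. By Theorem~\ref{hol} and
Lemma~\ref{cas}, the multiplicity of $\pi_n(m)$ is the absolute value of
\eqref{bl} for $E={\det}^m$. Put $d=m-\ell$. The centres of $\U(\ell)$ and $\U(b)$
show that a nonzero term of \eqref{bl} satisfies
\begin{equation}\label{deg}
m\ell-|\lambda^+|=r+2x+y,\qquad db=y-r .
\end{equation}

\subsection{The case $\dim\psi_u=1$}\label{case1}
Here $b=0$, $\ell=n$ and $\Lambda=\Sigma_1+\dots+\Sigma_s$. So $\Lambda$ has no
repeated entry exactly when the segments are disjoint. Assume that they are, and
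let $M$ and $N$ be the larger and the smaller of $m-1$ and $n-m$. By \eqref{inf},
each integer of $[1,N]$ occurs in $\Lambda$ with both signs, and each larger
integer up to $M$ occurs with one sign. That sign is positive, because the segments
have positive centres. Hence $\Lambda=[-N,M]$. The sum of its entries is positive,
so $M>N$.

Now $\lambda^+=(M+1,\dots,M+1)$ with $M+1\ge m$. By \eqref{deg}, the multiplicity
is zero unless $M=m-1$. In that case only $r=x=y=0$ contributes, and the
multiplicity is one. As $M>N$, the equality $M=m-1$ means that $2m>n+1$. So
$\pi_n(m)$ occurs exactly when (i) holds, and then it occurs once.

In the present case (ii$'$) implies (i). Indeed it forces $m=n$, so
$|\Lambda|=[0,n-1]$ and the segments are disjoint. Also $n\ge2$, since $\Lambda$
has a positive entry.

\subsection{The case $\dim\psi_u>1$}\label{case2}
Here $\Lambda$ has no negative entry. Otherwise some segment would contain $-1$,
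$0$ and $1$. If $b\ge1$, the left side of \eqref{inf} would contain $1$ three
times, and if $k\ge1$ it would contain $0$ twice. Both are impossible.

Suppose $\ell>m$. If the entries of $\Lambda$ are distinct, then
$\lambda_i+i\ge\ell>m$ for all $i$, and \eqref{deg} has no solution. So $\pi_n(m)$
does not occur.

Suppose $\ell\le m$, so that $d\ge0$ and $b=n-m+d$. By \eqref{inf}, $\Lambda$ is
$[0,m-1]$ with the $d$ integers of $[n-m+1,b]$ removed. In particular it has no
repeated entry. If $d=0$, all entries of $\lambda^+$ equal $m$. If $d>0$, the last
$n-m+1$ entries equal $m-d$ and the others equal $m$. In both cases
$m\ell-|\lambda^+|=d(n-m+1)$, and \eqref{deg} gives
\[
2r+2x=d(n-m+1)-db=d(1-d).
\]
So the multiplicity is zero unless $d\in\{0,1\}$, and then only $r=x=0$, $y=db$
contributes. For $d=0$ this term is $1$. For $d=1$ we have
$E_{\lambda^+}={\det}^{m-1}\otimes\ext^{\ell-b}W$, and the part of
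$S^b(W\otimes V)$ on which $\U(b)$ acts by $\det$ is $\ext^bW$. Since $\det$ occurs
once in $\ext^{\ell-b}W\otimes\ext^bW$, the term is again $1$.

So $\pi_n(m)$ occurs exactly when (ii$'$) holds, and then it occurs once. This
completes the proof of the theorem.\qed

\section{The representations $\sigma_{n,m}$}\label{secS}

Let $2\le2m\le n-1$, and let $\sigma_{n,m}$ be the holomorphic module with lowest
$K$-type $E={\det}^m\otimes\ext^{2m}\C^n$. It is the Howe image of the determinant
of $\Or(0,2m)$, and it has the same infinitesimal character as $\pi_n(m)$.

\begin{thm}[{\cite[Th\'eor\`eme 8.7]{MR21}}]
Let $\psi$ have this infinitesimal character. Then $\sigma_{n,m}\in\Pi(\psi)$ if
and only if $a(\psi_u)=2(n-m)+1$ and $\psi$ contains $\sgn^m\boxtimes R[2(n-m)+1]$.
The multiplicity is then one.
\end{thm}

\begin{proof}
As before, we may assume that $\psi$ contains $\sgn^\ell\boxtimes R[2b+1]$ and that
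$\Lambda$ has no repeated entry, and we must evaluate \eqref{bl}. By \eqref{inf},
$b\le n-m$, that is $\ell\ge m$.

Suppose $\ell>m$. By \S\S\ref{case1} and \ref{case2}, all entries of $\lambda^+$
are at least $m+1$, and the first is $n-m+1>m+1$. The weights of $E$ have entries
at most $m+1$, so the centre of $\U(\ell)$ shows that \eqref{bl} vanishes.

Suppose $\ell=m$. Then $\Lambda=[0,m-1]$ has indeed no repeated entry, and
$\lambda^+=(m,\dots,m)$. In a nonzero term of \eqref{bl}, the total degree gives
$x+y=m$ and the degree in $W$ gives $r+2x+y\le m$. So $r=x=0$. The only
constituent common to $\ext^{2m}(W\oplus V)$ and $S^m(W\otimes V)$ is
$\det\boxtimes\ext^mV$, which occurs once in each.
\end{proof}

\end{document}
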